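\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lk}{lk}
\newcommand{\m}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Initial ideals in arbitrary coordinates]{Initial ideals in arbitrary coordinates and Castelnuovo-Mumford regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a sharp formula relating the regularity of a homogeneous ideal to that of its reverse lexicographic initial ideal, with no assumption on the coordinates. It unifies the theorem of Bayer, Stillman and Trung on filter-regular coordinates with the theorem of Conca and Varbaro on squarefree initial ideals.
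\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be any field, $S=k[x_1,\ldots,x_n]$ and $\m=(x_1,\ldots,x_n)$. For a finitely generated graded $S$-module $M$, let $a_i(M)$ be the top degree of $H^i_\m(M)$, or $-\infty$ if this module vanishes, and put
$$\reg_t(M):=\max\{a_i(M)+i\mid i\le t\},\qquad \reg(M):=\reg_n(M).$$
Fix a nonzero proper homogeneous ideal $I$, and let $J$ be its initial ideal for the reverse lexicographic order with $x_1>\cdots>x_n$. The {\it Castelnuovo-Mumford regularity} $\reg(S/I)$ is at most $\reg(S/J)$, which can be found combinatorially. Two quite different hypotheses are known to make these numbers equal.

The first concerns the coordinates. For $0\le i<n$, setting the last $i$ variables equal to zero turns $J$ into an ideal $J_i$ of $S_i=k[x_1,\ldots,x_{n-i}]$. Put $\tilde J_i=J_i:x_{n-i}^\infty$, and let $c_i=c_i(I)$ be the supremum of the degrees in which $\tilde J_i/J_i$ is nonzero. Let $d=\dim S/I$. Building on Bayer and Stillman [BS], Trung [T2, Theorem 3.6] proved that if $c_0,\ldots,c_{d-1}$ are all less than $\infty$, then
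\begin{equation}\label{trung}
\reg(S/I)=\max\{c_0,\ldots,c_{d-1},\reg(S_d/J_d)\}.
\end{equation}
His hypothesis says that $x_n,\ldots,x_{n-d+1}$ is a filter-regular sequence for $S/I$. It also appears in the literature as the condition that $J$ be of nested type [BG], weakly stable [CS] or quasi-stable [Se].

The second hypothesis is that $J$ be squarefree. Conca and Varbaro [CV] showed that the local cohomology modules of $S/I$ and $S/J$ then have the same Hilbert functions, for any monomial order. They noted that it suffices for $S/J$ to be cohomologically full in the sense of [DDM]. Yu [Y] obtained the equality for the higher local cohomology when only the part of $J$ of large dimension is full. Some further monomial ideals are covered by a deformation-theoretic criterion of Cid-Ruiz and Ramkumar [CR].

We shall prove a formula which needs no hypothesis. Let $q$ be the largest integer $\le n-1$ such that $c_i<\infty$ for all $i<q$, and put
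$$s:=n-q-1.$$
Thus $x_n,\ldots,x_{s+2}$ is filter-regular, and $x_{s+1}$ is the variable at which this first fails, if it ever does. Let $J^\circ$ be the ideal obtained from the minimal generators of $J$ by lowering every positive exponent of $x_1,\ldots,x_s$ to $1$. In Section 4 we define a number $\delta(I)$, which depends only on $J$. Our main result, Theorem \ref{main}, states that for every $I$
$$\reg(S/J)=\max\{\reg(S/I),\delta(I)\},\qquad \delta(I)\le \reg(J^\circ/J)+1.$$
Consequently,
\begin{equation}\label{new}
\reg(S/I)=\max\{c_0,\ldots,c_{q-1},\reg(S_q/J_q)\}
\end{equation}
whenever the right-hand side exceeds $\delta(I)$. There is a similar statement for $\reg_t$.

In particular, (\ref{new}) holds if $J=J^\circ$. In other words, {\it it suffices that the variables before $x_{s+1}$ be squarefree in $J$ and that those after it be filter-regular. Nothing is required of $x_{s+1}$.} Trung's theorem is the case $s=0$, and a squarefree $J$ satisfies the condition whatever $s$ is. The cases in between appear to be new. In all of them the extremal Betti numbers of $S/I$ and $S/J$ agree, and
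$$a_i(S/I)=a_i(S/J)\quad\text{whenever}\quad a_i(S/J)\ge a_{i-1}(S/J).$$
Under Trung's hypothesis, [BCP] and [T1] give this equality at the indices where $\reg_i$ jumps. Here $a_i$ has to be compared with its predecessor only.

The term $\delta(I)$ cannot be removed, because $J$ does not determine $\reg(S/I)$ in general. We show that all values $1\le\reg(S/I)<\delta(I)$ occur, and that the squarefreeness of even one variable cannot be dropped from the condition $J=J^\circ$. We do not obtain a necessary and sufficient condition on an individual $J$. If $\delta(I)=\reg(S/J)$, the regularity may or may not drop.

Section 2 collects what we need about monomial ideals. Section 3 restricts the multidegrees in which the local cohomology of $S/J$ can cancel on passing to $S/I$. The main theorem is deduced in Section 4 and made explicit in Section 5. Section 6 shows that it is sharp.

\section{Local cohomology of monomial ideals}

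Write $H^i:=H^i_\m(S/J)$. For $u\in\Z^n$ we denote its component of degree $u$ by $H^i_u$, and we put $|u|=\sum u_h$ and $G_u=\{h\mid u_h<0\}$. For $r\in\Z$, the space $H^i_r=\bigoplus_{|u|=r}H^i_u$ has finite dimension. For $F\subseteq\{1,\ldots,n\}$ let $\one_F$ be its indicator vector and $x_F=x^{\one_F}$.

Following Takayama [Ta], we compute $H^i$ from the \v Cech complex $\check C$ with terms $\check C^i=\bigoplus_{|F|=i}(S/J)_{x_F}$. The degree $u$ part of $(S/J)_{x_F}$ is zero unless $G_u\subseteq F$. In that case it is spanned by $x^u$, and
\begin{equation}\label{zero}
\begin{gathered}
x^u=0 \text{ in } (S/J)_{x_F}\ \text{ if and only if some minimal generator } x^\gamma \text{ of } J\\
\text{satisfies } \gamma_h\le u_h \text{ for all } h\notin F.
\end{gathered}
\end{equation}
This has the following consequence.
\begin{itemize}
\item[$(*)$] Multiplication by $x_h$ maps $\check C_u$ isomorphically onto $\check C_{u+\one_{\{h\}}}$ if $u_h\le-2$. The same is true if $u_h\ge0$ and no minimal generator has degree $u_h+1$ in $x_h$.
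\end{itemize}
Let $\rho_h$ be the largest exponent of $x_h$ in a minimal generator of $J$.

\begin{Lemma}\label{basic}
Assume that $H^i_u\ne0$. Then:

{\rm (i)} $|G_u|\le i$;

{\rm (ii)} $u_h<\rho_h$ for all $h$;

{\rm (iii)} if $|u|=a_i(S/J)$, then $u_h\ge-1$ for all $h$.
\end{Lemma}

\begin{proof}
Assertion (i) is clear, and (iii) follows from $(*)$. Suppose $u_h\ge\rho_h$. By (\ref{zero}), localization at $x_h$ identifies the part of $\check C_u$ with $h\notin F$ with the part with $h\in F$. Hence $\check C_u$ is acyclic, which proves (ii).
\end{proof}

For $0\le j\le n$, let $U^i_j$ be the submodule of $H^i$ generated by the components $H^i_u$ with $u_1,\ldots,u_j\le0$. Thus $H^i=U^i_0\supseteq U^i_1\supseteq\cdots\supseteq U^i_n$. If $u'$ is obtained from $u$ by replacing $u_h$ with $\min\{u_h,0\}$ for $h\le j$, then
\begin{equation}\label{U}
(U^i_j)_u=x^{u-u'}H^i_{u'}.
\end{equation}
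We call $x_h$ {\it pure} if all minimal generators of $J$ divisible by $x_h$ have the same degree in $x_h$. For instance, $x_h$ is pure if $\rho_h\le1$, in which case we call it {\it squarefree}.

\begin{Lemma}\label{full}
{\rm (i)} The natural map $H^i_\m(J^\circ/J)\to H^i/U^i_s$ is surjective.

{\rm (ii)} If $x_1,\ldots,x_j$ are pure, then $U^i_j=H^i$ for all $i$.

{\rm (iii)} If $S/J$ is cohomologically full, then $U^i_n=H^i$ for all $i$.
\end{Lemma}

\begin{proof}
(i) If $u_1,\ldots,u_s\le0$, then $H^i_u\subseteq U^i_s$. Otherwise $H^i_\m(S/J^\circ)_u=0$ by Lemma \ref{basic}(ii) applied to $J^\circ$, so $H^i_\m(J^\circ/J)_u$ maps onto $H^i_u$.

(ii) If $H^i_u\ne0$, then $u_h<\rho_h$ for all $h$. By $(*)$, multiplication by $x^{u-u'}$ maps $H^i_{u'}$ onto $H^i_u$.

(iii) Given $u$, choose a positive integer $N>\max u_h$, and let $J'$ be generated by the $N$th powers of the minimal generators of $J$. Fullness makes $H^i_\m(S/J')\to H^i$ surjective. By $(*)$ applied to $J'$, we have $H^i_\m(S/J')_u=x^{u-u'}H^i_\m(S/J')_{u'}$, where $u'$ is formed with $j=n$.
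\end{proof}

The next lemma records the effect of the filter-regular variables. It is essentially well known.

\begin{Lemma}\label{filter}
Let $0\le p\le q$.

{\rm (i)} If $H^i_u\ne0$, then the last $\min\{i,p\}$ coordinates of $u$ are negative.

{\rm (ii)} We have $\reg_t(S/J)=\max\{c_0,\ldots,c_t\}$ for $t<p$, and
$$\reg_t(S/J)=\max\{c_0,\ldots,c_{p-1},\reg_{t-p}(S_p/J_p)\}\quad\text{for } t\ge p.$$
\end{Lemma}

\begin{proof}
We may assume $p\ge1$. Write $\tilde J_0=J'S$ with a monomial ideal $J'\subseteq S_1$. Since $\tilde J_0/J$ has finite length and $x_n$ is regular on $S/\tilde J_0$, we have $H^0=\tilde J_0/J$ and $a_0(S/J)=c_0$. For $i\ge1$ we have $H^i=H^i_\m(S/J'S)$. Hence $H^i_u=0$ if $u_n\ge0$, and
$$H^i_u\cong H^{i-1}_\m(S_1/J')_{(u_1,\ldots,u_{n-1})}\quad\text{if } u_n<0.$$
The module $J'/J_1$ is the part of $\tilde J_0/J$ of degree zero in $x_n$. So it has finite length and vanishes above degree $c_0$. Thus $S_1/J'$ and $S_1/J_1$ have the same local cohomology in positive cohomological degrees, and for $t\ge1$
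$$\reg_t(S/J)=\max\{c_0,\reg_{t-1}(S_1/J')\}=\max\{c_0,\reg_{t-1}(S_1/J_1)\}.$$
Both assertions now follow by induction on $p$, applied to $J_1$.
\end{proof}

\section{Cancellations}

At first we let $J$ be the initial ideal of $I$ for an arbitrary monomial order. We extend this order to a translation-invariant total order $\prec$ on $\Z^n$. Let $T$ be the finite set of differences $\beta-\gamma$, where $x^\gamma$ is the leading monomial and $x^\beta$ is another monomial of an element of the reduced Gr\"obner basis of $I$. Every $\tau\in T$ satisfies $|\tau|=0$ and $\tau\prec0$.

It is standard that the homological invariants of $S/I$ arise from those of $S/J$ by consecutive cancellations; see [P] for Betti numbers and [Sb] for the inequality in local cohomology. The point of the next theorem is the restriction (b). Its proof refines the idea behind [CV] and [KK], that suitable cohomology classes lift to all thickenings.

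\begin{Theorem}\label{cancel}
Fix $r\in\Z$. There are a basis of $\bigoplus_iH^i_r$ consisting of $\Z^n$-homogeneous elements, and a set of disjoint pairs $(\xi,\eta)$ of basis elements, with the following properties.

{\rm (a)} $\dim_kH^i_\m(S/I)_r$ is the number of unpaired basis elements in $H^i_r$.

{\rm (b)} Each pair has $\xi\in H^i_u$ and $\eta\in H^{i+1}_v$ for some $i,u,v$. If $\xi\in U^i_j$, then there is $\tau\in T$ such that $v-u\preceq\tau$ and $\tau_h<0$ for some $h>j$.
\end{Theorem}

\begin{proof}
{\it Step 1: a finite filtered complex.} Let $\Omega$ be the finite set of degrees $u$ with $|u|=r$ and $H^i_u\ne0$ for some $i$. On a finite set a monomial order is induced by an integral weight [E, Chapter 15]. So we can choose a linear form $\omega:\Z^n\to\Z$ which is strictly increasing on $T\cup(\Omega-\Omega)\cup\{0\}$. Then $\omega(\tau)\le-1$ for $\tau\in T$, and $\omega$ is injective on $\Omega$. Let $W\ge0$ bound $\omega$ on $\Omega-\Omega$, and let $\rho$ bound all exponents in the reduced Gr\"obner basis.

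For a graded module $M$, let $K(M)$ be the Koszul cochain complex on $x_1^N,\ldots,x_n^N$:
$$K^i(M)=\bigoplus_{|F|=i}Me_F,\qquad \partial(me_F)=\sum_{h\notin F}x_h^Nm\;e_h\wedge e_F,$$
where $\deg e_F=-N|F|$. It maps to the \v Cech complex by $me_F\mapsto m/x_F^N$. For $M=S$ this map is a quasi-isomorphism in all degrees $>-N-n$. By a finite free resolution, it is a quasi-isomorphism in degree $r$ for any given finitely generated $M$ once $N$ is large. We choose $N$ so that this holds for $S/I$ and $S/J$, and so that
\begin{equation}\label{N}
N\ge\rho(W+1)+|u_h|\quad\text{for all } u\in\Omega \text{ and all } h.
\end{equation}

The complex $C=K(S/I)_r$ has a finite basis of elements $x^\beta e_F$ with $x^\beta\notin J$. Give such an element the weight $\omega(\beta-N\one_F)$. For $g\in C$, let $\wt g$ be the largest weight of a basis element occurring in $g$. By the division algorithm, a monomial $x^\alpha\in J$ is congruent modulo $I$ to a combination of monomials $x^\beta\notin J$ for which $\beta-\alpha$ is a nonempty sum of elements of $T$. Hence $C$ is filtered by weight, and $\gr C=K(S/J)_r$. The cohomology of $\gr C$ is $\bigoplus_iH^i_u$ in weight $\omega(u)$, for $u\in\Omega$, and is zero in all other weights.

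{\it Step 2: the pairs.} As a filtered complex, $C$ is a direct sum of one-dimensional complexes and of two-dimensional complexes $\langle f,\partial f\rangle$. This is Barannikov's normal form [Ba], and we recall the argument. If $\partial\ne0$, choose $i$ and $f\in C^i$ with $\partial f\ne0$ so that $\wt f-\wt\partial f$ is minimal. Let $\psi$ be a linear form on $C^{i+1}$ with $\psi(\partial f)=1$ which vanishes in weights below $\wt\partial f$. By minimality, $\psi\circ\partial$ vanishes in weights below $\wt f$. So the maps $g\mapsto\psi(\partial g)f$ on $C^i$ and $g\mapsto\psi(g)\partial f$ on $C^{i+1}$ define a filtered chain projection onto $\langle f,\partial f\rangle$. We continue with its kernel.

The summands with $\wt f=\wt\partial f$ contribute nothing to the cohomology of $\gr C$. The basis elements of the other summands give a homogeneous basis of $\bigoplus_i H^i_r$. Pair the classes $\xi$ of $f$ and $\eta$ of $\partial f$ whenever $\wt f>\wt\partial f$. Only the one-dimensional summands contribute to the cohomology of $C$, which proves (a).

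Consider such a pair, with $\xi\in H^i_u$ and $\eta\in H^{i+1}_v$. Let $g\in C^i$ be any element of weight $\omega(u)$ whose image in $\gr C$ is a cocycle representing $\xi$. In the new basis, $f$ has coefficient $1$ in $g$, so $\partial f$ has coefficient $1$ in $\partial g$. Therefore
\begin{equation}\label{long}
\wt\partial g\ge\omega(v).
\end{equation}

{\it Step 3: a good representative.} Assume that $\xi\in U^i_j$. By (\ref{U}), $\xi=x^{u-u'}\xi'$ with $\xi'\in H^i_{u'}$. Represent $\xi'$ by a \v Cech cocycle $(\lambda_Fx^{u'})$, where $\lambda_F\in k$ and $F$ runs over the $i$-sets containing $G_{u'}=G_u$. Its coboundary is $(\mu_Fx^{u'})$, where $F$ runs over the $(i+1)$-sets containing $G_u$ and $\mu_F$ is the alternating sum of the $\lambda_{F\setminus\{h\}}$. In $C$ put
$$g=\sum_{|F|=i}\lambda_F\,x^{u+N\one_F}e_F,\qquad\text{so that}\qquad \partial g=\sum_{|F|=i+1}\mu_F\,x^{u+N\one_F}e_F.$$
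If $\mu_F\ne0$, then $x^{u'}=0$ in $(S/J)_{x_F}$. By (\ref{zero}) there is a minimal generator $x^\gamma$ of $J$, depending on $F$, with
\begin{equation}\label{gamma}
\gamma_h\le u'_h\quad\text{for all } h\notin F.
\end{equation}
By (\ref{N}), $x^\gamma$ divides $x^{u+N\one_F}$. So the image of $g$ in $\gr C$ is a cocycle, and it represents $\xi$.

By (\ref{long}), $\partial g$ involves a basis element $x^\beta e_F$ of weight at least $\omega(v)$. For this $F$ we have $\mu_F\ne0$ and
$$\beta=u+N\one_F+\tau^{(1)}+\cdots+\tau^{(m)},\qquad \tau^{(\nu)}\in T,\quad \sum_\nu\omega(\tau^{(\nu)})\ge\omega(v-u).$$
The last inequality gives $m\le W$. Hence for $h\in F$ we get $\beta_h\ge u_h+N-\rho W\ge\gamma_h$ from (\ref{N}). But $x^\gamma$ does not divide $x^\beta$. So there is an index $h\notin F$ with $\beta_h<\gamma_h$, and (\ref{gamma}) yields
$$0\le\beta_h<u'_h.$$
Since $u'_1,\ldots,u'_j\le0$, this forces $h>j$ and $\beta_h<u_h$. Thus one of the summands $\tau=\tau^{(\nu)}$ has $\tau_h<0$. All the summands have negative weight, so $\omega(v-u)\le\omega(\tau)$. By the choice of $\omega$, this means $v-u\preceq\tau$.
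\end{proof}

\noindent{\it Remark.} By (b), the first member of a pair never lies in $U^i_n$. With Lemma \ref{full}, this recovers the theorem of [CV] for every monomial order, including its cohomologically full form.

\smallskip
From now on the order is again reverse lexicographic.

\begin{Corollary}\label{revlex}
Let $(\xi,\eta)$ be a pair, with $\xi\in H^i_u$ and $\eta\in H^{i+1}_v$. Then $u\ne v$, and the last index $\ell$ at which they differ satisfies $v_\ell>u_\ell$. If $\xi\in U^i_j$, then $\ell\ge j+2$.
\end{Corollary}

\begin{proof}
We always have $\xi\in U^i_0$, so we may assume $\xi\in U^i_j$ and take $\tau$ and $h$ as in (b). A nonzero vector $\sigma$ with $|\sigma|=0$ satisfies $\sigma\prec0$ exactly when its last nonzero coordinate is positive. For $\tau$, this coordinate comes after the negative coordinate $\tau_h$, so its index is at least $j+2$. Now $v-u=\tau+\sigma$ with $|\sigma|=0$ and $\sigma\preceq0$. Adding such a $\sigma$ keeps the last nonzero coordinate positive and cannot lower its index.
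\end{proof}

\begin{Corollary}\label{last}
Assume that $x_1,\ldots,x_{n-1}$ are pure, for example squarefree. Then $\dim_kH^i_\m(S/I)_r=\dim_kH^i_\m(S/J)_r$ for all $i$ and $r$, whatever the exponents of $x_n$ are.
\end{Corollary}

\begin{proof}
By Lemma \ref{full}(ii) and Corollary \ref{revlex}, a pair would have $\ell\ge n+1$.
\end{proof}

\section{Regularity in arbitrary coordinates}

We call a position $(i,r)$ {\it critical} if
$$i\ge q,\qquad H^i_r\not\subseteq U^i_s\qquad\text{and}\qquad H^{i+1}_r\ne0.$$
This depends only on $J$. With $\max\emptyset=-\infty$, we define
$$\delta_t(I):=\max\{r+i+1\mid (i,r)\text{ is critical},\ i\le t\},\qquad \delta(I):=\delta_n(I).$$

\begin{Lemma}\label{source}
Let $(\xi,\eta)$ be a pair of Theorem \ref{cancel} in degree $r$, with $\xi\in H^i_u$. If all coordinates of $u$ are at least $-1$, then $(i,r)$ is critical.
\end{Lemma}

\begin{proof}
We have $0\ne\eta\in H^{i+1}_v\subseteq H^{i+1}_r$. Let $\ell$ be as in Corollary \ref{revlex}. Then $v_\ell>u_\ell\ge-1$, so $v_\ell\ge0$. By Lemma \ref{filter}(i), the last $\min\{i+1,q\}$ coordinates of $v$ are negative. They therefore come after the index $\ell$ and are also coordinates of $u$. Since $|G_u|\le i$, this forces $q\le i$. It follows that $\ell\le n-q=s+1$. Hence $\xi\notin U^i_s$ by Corollary \ref{revlex}.
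\end{proof}

\begin{Theorem}\label{local}
Let $r=a_i(S/J)>-\infty$. Assume that $a_{i-1}(S/J)\le r$ and that neither $(i-1,r)$ nor $(i,r)$ is critical. Then
$$a_i(S/I)=r\qquad\text{and}\qquad \dim_kH^i_\m(S/I)_r=\dim_kH^i_\m(S/J)_r.$$
\end{Theorem}

\begin{proof}
By Lemma \ref{basic}(iii), the degree of every basis element in $H^{i-1}_r$ or $H^i_r$ has all coordinates at least $-1$. By Lemma \ref{source}, none of these elements is the first member of a pair. So all basis elements of $H^i_r$ are unpaired. It remains to apply Theorem \ref{cancel}(a) in the degrees $\ge r$.
\end{proof}

\begin{Theorem}\label{main}
For every nonzero proper homogeneous ideal $I$ and all $t\ge0$,
$$\reg_t(S/I)\le\reg_t(S/J)\le\max\{\reg_t(S/I),\delta_t(I)\}.$$
Moreover, $\delta(I)\le\reg(J^\circ/J)+1$ and
$$\max\{\reg(S/I),\delta(I)\}=\reg(S/J)=\max\{c_0,\ldots,c_{q-1},\reg(S_q/J_q)\}.$$
\end{Theorem}

\begin{proof}
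The first inequality follows from Theorem \ref{cancel}(a). For the second we may assume $\reg_t(S/J)>-\infty$. Take the least $i$ with $a_i(S/J)+i=\reg_t(S/J)$, and put $r=a_i(S/J)$. By minimality, $a_{i-1}(S/J)\le r$. If $(i-1,r)$ or $(i,r)$ is critical, then $\delta_t(I)\ge r+i$. Otherwise $\reg_t(S/I)\ge r+i$ by Theorem \ref{local}.

Now let $(i,r)$ be any critical position. By Lemma \ref{full}(i) we have $H^i_\m(J^\circ/J)_r\ne0$. This gives $\delta(I)\le\reg(J^\circ/J)+1$. We also have $H^{i+1}_r\ne0$, which gives $\delta(I)\le\reg(S/J)$. Together with the case $t=n$ above, this proves the first equality. The second is Lemma \ref{filter}(ii).
\end{proof}

\begin{Corollary}\label{equal}
There is no critical position in each of the following cases:

{\rm (i)} $x_1,\ldots,x_s$ are pure, for example squarefree;

{\rm (ii)} $S/J$ is cohomologically full;

{\rm (iii)} the saturation of $J$ is squarefree.

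\noindent If there is no critical position, then {\rm(\ref{new})} holds, and $S/I$ and $S/J$ have the same partial regularities, depth and extremal Betti numbers. Moreover, $a_i(S/I)=a_i(S/J)$ for every $i$ with $a_i(S/J)\ge a_{i-1}(S/J)$.
\end{Corollary}

\begin{proof}
In cases (i) and (ii), $U^i_s=H^i$ by Lemma \ref{full}. In case (iii), Lemma \ref{basic}(ii) applied to the saturation shows that for $i\ge1$ the module $H^i$ lives in degrees with no positive coordinate. So a critical position would have $i=0$ and $r>0$. But then $H^1_r=0$.

Assume that there is no critical position. Theorems \ref{local} and \ref{main} give the assertions on (\ref{new}), $\reg_t$ and $a_i$. The depth is the least $t$ with $\reg_t>-\infty$. Finally, the extremal Betti numbers of a module $M$ are the numbers $\beta_{n-i,n+r}(M)=\dim_kH^i_\m(M)_r$ with $r=a_i(M)$ and $r+i>\reg_{i-1}(M)$; see [BCP] and [T1, Section 3]. These positions are the same for $S/I$ and $S/J$, and Theorem \ref{local} applies to each of them.
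\end{proof}

Under Trung's hypothesis $S_d/J_d$ has finite length, so $c_i<\infty$ for all $i$ and $s=0$. Then (i) is vacuous, and Lemma \ref{filter}(ii) with $p=d$ gives (\ref{trung}). Likewise $\delta_t(I)=-\infty$ for $t<q$, which gives the formula $\reg_t(S/I)=\max\{c_0,\ldots,c_t\}$ of [T2, Theorem 3.4].

\smallskip
\noindent{\it Remark.} The condition $a_i(S/J)\ge a_{i-1}(S/J)$ cannot be relaxed by one. By the example at the end of [T2], the smooth rational quartic in $\mathbb P^3$ has the initial ideal $J=(x_1x_2,x_2^3,x_1^2x_3,x_1^3)$. Here $s=0$, $a_1(S/J)=1$ and $a_2(S/J)=0$, whereas $a_2(S/I)=-1$.

\section{Combinatorial description}

Assume in this section that $x_1,\ldots,x_s$ are squarefree, and put $z=x_{s+1}$. For $m\ge0$ consider the simplicial complexes
$$\Delta_m:=\{F\subseteq\{1,\ldots,s\}\mid x_Fz^m\notin J_q\},\qquad \Delta_\infty:=\bigcap_m\Delta_m.$$
Their ideals are again evaluations of $J$. To obtain that of $\Delta_m$, discard the generators of $J_q$ divisible by $z^{m+1}$ and set $z=1$. For complexes $\Delta'\subseteq\Delta$ put
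$$\lambda(\Delta,\Delta'):=\max\{h+1\mid \tilde H^h(\lk_\Delta G,\lk_{\Delta'}G;k)\ne0\text{ for some }G\}.$$
Here the link of a non-face is the void complex. We write $\lambda(\Delta)$ when $\Delta'$ is void.

\begin{Proposition}\label{formula}
With these notations,
$$\reg(S/I)=\max\Big\{c_0,\ldots,c_{q-1},\ \lambda(\Delta_\infty),\ \max_{m\ge0}\big(m+\lambda(\Delta_m,\Delta_\infty)\big)\Big\}.$$
\end{Proposition}

\begin{proof}
By Corollary \ref{equal} it suffices to compute $\reg(S_q/J_q)$. By Lemma \ref{basic}, we need only consider degrees $u=(-\one_G,m)$ with $G\subseteq\{1,\ldots,s\}$ and $m\ge-1$.

Let $m\ge0$. By (\ref{zero}), the \v Cech complex of $S_q/J_q$ in degree $u$ has a basis indexed by the sets $F$ with $G\subseteq F\in\Delta_m$ and the sets $F\cup\{s+1\}$ with $G\subseteq F\in\Delta_\infty$. Up to a shift, it is the mapping cone of the restriction map between the augmented cochain complexes of the two links of $G$. Its $i$th cohomology is therefore $\tilde H^h(\lk_{\Delta_m}G,\lk_{\Delta_\infty}G;k)$ with $h=i-|G|-1$, and $|u|+i=m+h+1$.

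For $m=-1$ only the sets of the second kind occur. The $i$th cohomology is then $\tilde H^h(\lk_{\Delta_\infty}G;k)$ with $h=i-|G|-2$, and $|u|+i=h+1$.
\end{proof}

\noindent{\bf Example.} Let $n=6$ and $\alpha\ge1$, and let $I$ be any homogeneous ideal with
$$J=(x_1x_2x_3,\ x_2x_4,\ x_3x_4,\ x_1x_4x_5,\ x_5^{\alpha+1}).$$
One such ideal is obtained by replacing the first generator with $x_1x_2x_3+x_3^3+x_1x_5x_6$. We have $c_0=-\infty$ and $c_1=\infty$. So $q=1$ and $s=4$, and Trung's hypothesis fails.

The complex $\Delta_0$ is the boundary of the triangle $123$ together with the edge $14$. For $1\le m\le\alpha$, the complex $\Delta_m$ is the same cycle together with the isolated vertex $4$. For $m>\alpha$ it is void. Since $\Delta_0$ is connected and $\Delta_1$ is not, the component of $H^2$ of degree $(0,0,0,0,1,-1)$ is not contained in $U^2_6$. Hence $S/J$ is not cohomologically full. Also $a_2(S/J)=a_3(S/J)=\alpha-1$, so the degrees alone would allow a cancellation at the top. Nevertheless, Proposition \ref{formula} and Corollary \ref{equal} give
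$$\reg(S/I)=\alpha+2,\qquad a_2(S/I)=a_3(S/I)=\alpha-1.$$

\section{Sharpness}

Theorem \ref{main} leaves two possibilities. Either $\reg(S/I)=\reg(S/J)$, or $\reg(S/I)<\reg(S/J)=\delta(I)$. In the second case, all positive values occur.

\begin{Proposition}\label{sharp}
For all integers $1\le b<b'$ there is an ideal $I$ with
$$\reg(S/I)=b,\qquad \reg(S/J)=\delta(I)=\reg(J^\circ/J)+1=b'.$$
\end{Proposition}

\begin{proof}
Let $p=b'-b+1\ge2$, and order the variables as $y_0>y_2>\cdots>y_p>y_1$. Let $I$ be the kernel of
$$S=k[y_0,\ldots,y_p]\longrightarrow k[\sigma,\theta]/(\theta^{p+1}),\qquad y_h\longmapsto\sigma\theta^h.$$
In each degree $r\ge1$ the image has the basis $\sigma^r\theta^m$, $0\le m\le p$. So $y_0$ is regular on $S/I$, the Hilbert function is $1,p+1,p+1,\ldots$, and $\reg(S/I)=1$.

The monomials outside $J$ are the smallest monomial preimages of these basis elements. The smallest preimage of $\sigma^r\theta^m$ is the one with the highest power of $y_1$. It is $y_0^{r-m}y_1^m$ if $m\le r$, and $y_{m-r+1}y_1^{r-1}$ if $m>r$. Thus the monomials outside $J$ are
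$$y_0^\nu y_1^m\quad(m\le p)\qquad\text{and}\qquad y_hy_1^m\quad(h\ge2,\ h+m\le p).$$
It follows that $c_0=\infty$, $s=p$ and $J^\circ=(y_2,\ldots,y_p,y_1^{p+1})$. The module $J^\circ/J$ has finite length and top degree $p-1$. Hence $\reg(S/J)=\reg(S/J^\circ)=p$.

Now adjoin $b$ new variables in front, and add their product to $I$. This tensors $S/I$, $S/J$ and $J^\circ/J$ over $k$ with a hypersurface ring of regularity $b-1$. So it raises all three regularities by $b-1$. The value of $\delta(I)$ follows from Theorem \ref{main}.
\end{proof}

Since $J$ is its own initial ideal, no formula depending on $J$ alone can give $\reg(S/I)$ for all $I$. The same example shows that Corollary \ref{equal}(i) cannot be improved by a single variable.

\begin{Corollary}
For every $n$ and every prescribed value $2\le s\le n-1$, there is an ideal $I$ such that $x_1,\ldots,x_{s-1}$ are squarefree in $J$, the sequence $x_n,\ldots,x_{s+2}$ is regular on $S/I$, and $\reg(S/I)<\reg(S/J)$.
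\end{Corollary}

\begin{proof}
Take the kernel above for $p=2$, with $(y_0,y_2,y_1)=(x_{s-1},x_s,x_{s+1})$, and extend it to $S$. Then $J=(x_{s-1}x_s,\,x_s^2,\,x_sx_{s+1},\,x_{s+1}^3)$, and the two regularities are $1$ and $2$.
\end{proof}

\noindent{\bf Example.} Let $z>w$ be the last two variables, and let $f$ and $g$ be products of two disjoint sets of $m\ge1$ other variables. The ideal
$$I=(zf,\ (z-w)g,\ z(z-w))$$
has height two and is generated by the maximal minors of
$\left(\begin{smallmatrix}z-w&0&f\\0&z&g\end{smallmatrix}\right)$. By the Hilbert-Burch theorem, $\reg(S/I)=m$. Buchberger's algorithm adds only the element $fgw$. Hence
$$J=(zf,zg,z^2,fgw)=(z,fgw)\cap(f,g,z^2),$$
and $\reg(S/J)\ge2m$. So one square among the generators can cause an arbitrarily large drop. For $m=1$ and $n=4$, the ideal $J$ is the intersection of a squarefree ideal and an ideal satisfying Trung's hypothesis. The two classical hypotheses therefore cannot be combined component by component. We do not know whether $\reg(S/J)$ is always bounded by a linear function of $\reg(S/I)$ whose coefficients depend only on the list of those $\rho_h$ which exceed $1$.

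\section*{References}

\noindent [Ba] S.A.~Barannikov, The framed Morse complex and its invariants, Adv. Soviet Math. 21 (1994), 93-115.\par
\noindent [BCP] D.~Bayer, H.~Charalambous and S.~Popescu, Extremal Betti numbers and applications to monomial ideals, J. Algebra 221 (1999), 497-512.\par
\noindent [BS] D.~Bayer and M.~Stillman, A criterion for detecting $m$-regularity, Invent. Math. 87 (1987), 1-11.\par
\noindent [BG] I.~Bermejo and P.~Gimenez, Saturation and Castelnuovo-Mumford regularity, J. Algebra 303 (2006), 592-617.\par
\noindent [CS] G.~Caviglia and E.~Sbarra, Characteristic-free bounds for the Castelnuovo-Mumford regularity, Compos. Math. 141 (2005), 1365-1373.\par
\noindent [CR] Y.~Cid-Ruiz and R.~Ramkumar, A local study of the fiber-full scheme, arXiv:2202.06652.\par
\noindent [CV] A.~Conca and M.~Varbaro, Square-free Gr\"obner degenerations, Invent. Math. 221 (2020), 713-730.\par
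\noindent [DDM] H.~Dao, A.~De Stefani and L.~Ma, Cohomologically full rings, arXiv:1806.00536.\par
\noindent [E] D.~Eisenbud, Commutative Algebra with a View Toward Algebraic Geometry, Springer, 1995.\par
\noindent [KK] J.~Koll\'ar and S.~Kov\'acs, Deformations of log canonical and $F$-pure singularities, Algebr. Geom. 7 (2020), 758-780.\par
\noindent [P] I.~Peeva, Consecutive cancellations in Betti numbers, Proc. Amer. Math. Soc. 132 (2004), 3503-3507.\par
\noindent [Sb] E.~Sbarra, Upper bounds for local cohomology for rings with given Hilbert function, Comm. Algebra 29 (2001), 5383-5409.\par
\noindent [Se] W.M.~Seiler, A combinatorial approach to involution and $\delta$-regularity II, Appl. Algebra Engrg. Comm. Comput. 20 (2009), 261-338.\par
\noindent [Ta] Y.~Takayama, Combinatorial characterizations of generalized Cohen-Macaulay monomial ideals, arXiv:math/0503111.\par
\noindent [T1] N.V.~Trung, Gr\"obner bases, local cohomology and reduction number, Proc. Amer. Math. Soc. 129 (2001), 9-18.\par
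\noindent [T2] N.V.~Trung, Evaluations of initial ideals and Castelnuovo-Mumford regularity, Proc. Amer. Math. Soc. 130 (2002), 1265-1274.\par
\noindent [Y] H.~Yu, $N$-fiber-full modules, arXiv:2103.02918.

\end{document}
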